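\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{apalike}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}
\title{Threshold for Itinerancy in Attractor Networks with Fast Synaptic Fluctuations and Partial Updating}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the neural automaton of Torres, Marro, Cortes and Wemmenhove, in which a fraction $\rho$ of the neurons is updated at each step and synapses fluctuate by a factor $\Phi$. We prove that, for $\Phi<0$, low temperature and any fixed number of uncorrelated patterns, itinerancy among the patterns sets in at $\rho_*=1/(1+\sqrt{1-\Phi})$. Below $\rho_*$, a retrieved pattern is kept for a time exponential in the network size. For $\rho_*<\rho<1$, the mean--field dynamics realizes every sequence of patterns, and the finite network performs any given sequence of $l$ visits with probability at least $e^{-Cl}$, uniformly in its size. For any two patterns, and for a class of arbitrarily large pattern sets, we also find windows of $\rho$ in which typical trajectories visit all the patterns, and we obtain the limiting law of their switching times.
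\end{abstract}

\section{Introduction}

An attractor neural network recalls a memory by relaxing towards it \cite{hopfield}. To search among its memories, it must also be able to leave them. A simple way to achieve this was proposed in \cite{source}, following \cite{cortes,hopping}: synapses fluctuate rapidly, by a factor $\Phi$, when the activity is ordered, and only a fraction $\rho$ of the neurons is updated at a time. In this paper we determine when that model moves from one memory to another.

Two kinds of results are available. (\textit{i}) For one stored pattern, the retrieval state loses stability at an explicit value $\rho_c$, and numerical Lyapunov exponents indicate chaos at larger $\rho$ \cite{source,silent}. (\textit{ii}) For several patterns, simulations show irregular roaming among them. Its phase diagram was mapped numerically in \cite{roaming}, where the onset was seen to drift with the network size. We know of neither a formula for this onset nor a proof that the roaming occurs. Analytical results on transitions between memories exist for other models, which carry additional slow variables \cite{aguilar,betteti}. Chaos has also been proved for other discrete--time networks \cite{chenaihara,chenshih} by means of snap--back repellers \cite{marotto}, a tool that we use below.

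We obtain three results. First, instability does not imply itinerancy. At low temperature $\rho_c$ tends to zero, but a retrieved pattern is kept for all $\rho$ below
\begin{equation}
\rho_*=\frac{1}{1+\sqrt{1-\Phi}}\qquad(\Phi<0).\label{star}
\end{equation}
Second, for $\rho_*<\rho<1$ the patterns can be visited in every order, however many they are. This follows from an explicit criterion that applies at any temperature, and it extends to the finite stochastic network. Third, in certain windows of $\rho$ itinerancy is the typical behavior, and its statistics can be computed. The last two results include orthogonal patterns, for which \cite{source} expected the mean--field dynamics to switch only between a pattern and its negative.

\section{Definition of model}

There are $N$ neurons $\sigma_i=\pm1$ and a fixed number $M\ge2$ of patterns. Write $\xi_i=(\xi_i^1,\dots,\xi_i^M)\in\{\pm1\}^M$, and let $\pi=N^{-1}\sum_i\xi_i\sigma_i$ be the vector of overlaps. The current on neuron $i$ is $h_i=\sum_{j\ne i}w_{ij}\sigma_j$, with
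\[
w_{ij}=\Big[1-\frac{\kappa|\pi|^2}{1+M/N}\Big]\frac{\xi_i\cdot\xi_j}{N},\qquad \kappa=1-\Phi .
\]
At each step a set of $\lfloor\rho N\rfloor$ neurons is chosen uniformly, where $0<\rho\le1$. Each of them independently takes a new value with mean $\tanh\beta h_i$, and the others keep their values. Here $\beta$ is the inverse temperature. We put $r=1-\rho$ and, for $\kappa>0$, $R=\kappa^{-1/2}$.

Let $p(\xi)$ be the fraction of sites with $\xi_i=\xi$. Up to $O((1+\beta)/N)$, the conditional mean of $\pi_{t+1}$ is $F_p(\pi_t)$, where
\begin{equation}
F_p(\pi)=r\pi+\rho\sum_\xi p(\xi)\,\xi\tanh\big(B\,\xi\cdot\pi\big),\qquad B=\beta(1-\kappa|\pi|^2).\label{map}
\end{equation}
This is the mean--field map of \cite{source}. Uncorrelated patterns correspond to the uniform law $p_0$, and $|p-p_0|$ denotes the $\ell^1$ distance to it. The patterns and antipatterns then correspond to the $2M$ directions $\Omega=\{\pm e_1,\dots,\pm e_M\}$. For $\omega\in\Omega$ one has $F_{p_0}(x\omega)=f(x)\omega$, with the one--pattern map
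\[
f(x)=rx+\rho\tanh\big[\beta x(1-\kappa x^2)\big].
\]
Throughout, $c$ and $C$ are positive constants that may change from line to line. The network is tied to the map by two estimates.

\begin{lemma}\label{noise}
Condition on the state at time $t$.

(i) If all $|c_i|\le1$, the probability that $N^{-1}\sum_ic_i\sigma_i(t+1)$ differs from its mean by more than $s$ is at most $4e^{-Ns^2/32}$.

(ii) Fix $\beta,\Phi,\rho$ and $A>0$, and let all $p(\xi)\ge2^{-M-1}$. If $N$ is large and $|z-F_p(\pi_t)|\le AN^{-1/2}$, then $|\pi_{t+1}-z|\le N^{-1/2}$ with probability at least $c$.
\end{lemma}

\begin{proof}
Given the updated set $U$, the increments $c_i[\sigma_i(t+1)-\sigma_i(t)]$, $i\in U$, are independent and each ranges over an interval of length at most 2. Their means lie in $[-2,2]$ and are sampled without replacement. Hoeffding's inequality covers both sources of randomness \cite{hoeffding}, and allowing a deviation $s/2$ for each gives (i).

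By the same inequality, with probability at least $1/2$ the set $U$ contains $cN$ sites of each type $\xi$ and $E[\pi_{t+1}|U]$ is within $CN^{-1/2}$ of $F_p(\pi_t)$. Given such a set, $\sqrt N(\pi_{t+1}-E[\pi_{t+1}|U])$ is a sum of independent vectors of size $O(N^{-1/2})$. Its covariance $N^{-1}\sum_{i\in U}\xi_i\xi_i^{T}\sech^2\beta h_i$ lies between $cI$ and $CI$. By the multivariate Berry--Esseen theorem \cite{bentkus}, its law is within $O(N^{-1/2})$ of the corresponding Gaussian on every convex set. This Gaussian gives mass at least $c$ to each unit ball at bounded distance from the origin, which proves (ii).
\end{proof}

\section{Main results}

Let $\Phi<0$, so that $R<1$. As $\beta\to\infty$, the positive fixed point $\pi_\infty$ of $f$ tends to $R$. It is unstable for $\rho>\rho_c$, where
\[
\rho_c=\frac{2}{1+\beta(1-\pi_\infty^2)(3\kappa\pi_\infty^2-1)}=O(1/\beta)
\]
is the threshold of \cite{source}. We first show that the network nevertheless keeps its pattern as long as $\rho<rR$, that is, $\rho<\rho_*$.

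\begin{theorem}\label{confine}
(a) Suppose that $\Phi\ge0$ or $\rho=1$. Along any orbit of $F_{p_0}$ that starts in the unit ball, an inequality $|\pi^\mu|\ge|\pi^\nu|$ holds forever once it holds.

(b) Suppose that $\Phi<0$ and $\rho<\rho_*$, and put $\gamma=rR-\rho$. There are $\beta_0,\delta>0$, independent of $M$, with the following property for $\beta\ge\beta_0$ and $p$ close enough to $p_0$. If an orbit of $F_p$ starts in $[-1,1]^M$ within $\ell^1$ distance $\delta$ of a segment $[R,1]\,\omega$, $\omega\in\Omega$, then at all times $\omega\cdot\pi_t\ge\gamma/2$ and the moduli of the other overlaps sum to at most $\gamma/4$. For large $N$, the network does the same for $e^{cN}$ steps with probability at least $1-e^{-cN}$.
\end{theorem}

\begin{proof}
(a) Let $F=F_{p_0}$ and $Z=\sum_{\lambda\ne\mu,\nu}\xi^\lambda\pi^\lambda$. Since $Z$ is symmetric, averaging over $\xi^\mu$ and $\xi^\nu$ gives
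\[
F^\mu\pm F^\nu=H(\pi^\mu\pm\pi^\nu),\qquad H(y)=ry+\rho\,E\tanh[B(y+Z)].
\]
The function $H$ is odd, and it is monotone if $B\ge0$ or $r=0$. In those cases $(F^\mu)^2-(F^\nu)^2$ either vanishes or has the sign of $(\pi^\mu)^2-(\pi^\nu)^2$. The unit ball is invariant by Bessel's inequality, and $B\ge0$ on it when $\Phi\ge0$.

(b) Take $\omega=e_1$ and write $\pi=(x,w)$. Then $F^1$ is an average of $rx+\rho\tanh[B(x+y)]$ over values $|y|\le|w|_1$. Averaging over $\xi^\nu$ first shows that $F^\nu=\lambda_\nu w^\nu$ for $\nu\ne1$, where $\lambda_\nu$ is an average of $r+\rho B\sech^2[B(x+y)]$ over such $y$. A single step may expand $w$, so we introduce the weight
\[
\psi(x)=\begin{cases}\max(R,\,x+\rho+\rho^2),&x\le rR,\\ \max(R,x),&rR<x\le R+\rho,\\ R,&x>R+\rho .\end{cases}
\]
It satisfies $R\le\psi\le2$, and $\psi(x)\ge\max(R,x)$ for $x\le R+\rho$. For a small $\eta\le\gamma/2$, let
\[
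\mathcal T=\{\gamma/2\le x\le1,\ |w|_1\le\eta\psi(x)/4\}.
\]
We claim that, if $\eta$ is small and then $\beta$ is large, every $\pi\in\mathcal T$ satisfies
\begin{equation}
F^1\ge\gamma/2+c,\qquad |\lambda_\nu|\psi(x)\le\psi(x')-c\quad\text{whenever }|x'-F^1|\le c.\label{margin}
\end{equation}

If $x<R-\eta$, then $B\ge c\beta$, so $F^1=rx+\rho+o(1)$ and $\lambda_\nu=r+o(1)$. Here $x'<R+\rho$, and (\ref{margin}) follows from $r\psi(x)\le\max(rR,\,rx+\rho-\rho^3)$.

If $x>R+\eta$, then $B\le-c\beta$, so $F^1=rx-\rho+o(1)\ge\gamma$ and $\lambda_\nu=r+o(1)$. When $x\le R+\rho$ we have $F^1\le rR-\rho^2+o(1)$. Hence $\psi(x')\ge x'+\rho+\rho^2$, which exceeds $r\psi(x)=rx$ by at least $\rho^2-c-o(1)$. When $x>R+\rho$ it suffices that $r\psi(x)=rR<R$.

If $|x-R|\le\eta$, put $z=BR$. Uniformly in $z$,
\[
F^1=rR+\rho\tanh z+O(\eta),\qquad \lambda_\nu\psi(x)=rR+\rho z\sech^2z+O(\eta).
\]
Thus $F^1\ge\gamma-O(\eta)$ and $x'<R+\rho$. It remains to see that
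\[
\max(R,\,rR+\rho\tanh z)-|rR+\rho z\sech^2z|
\]
has a positive infimum. For $z\le0$ it is at least $\rho R$, because $\rho<rR$. For $z>0$ it is positive because $z\sech^2z<\tanh z$, and its limits at $0$ and $\infty$ are positive. This proves (\ref{margin}).

Consequently, every point of the cube within a fixed $\ell^1$ distance of $F(\mathcal T)$ lies in $\mathcal T$. Since $|F_p-F|_1\le M|p-p_0|$, the set $\mathcal T$ is invariant under $F_p$ for $p$ near $p_0$. By Lemma \ref{noise}(i), the network leaves it with probability at most $Ce^{-cN}$ per step. Finally, $\mathcal T$ contains the initial points in the statement if $\delta=\eta R/4$.
\end{proof}

For the converse, let $\Phi<0$ and $v=\max_{[0,R]}f$, and consider the condition
\begin{equation}
f\text{ takes a negative value on }[0,v].\tag{H}
\end{equation}
It says that the one--pattern map can carry a small positive overlap to the antipattern side, as happens beyond a crisis \cite{goy}. Under (H), let $x_0\in(R,v)$ be the first positive zero of $f$. We say that a trajectory \emph{follows} the sequence $\omega_0,\omega_1,\dots$ in $\Omega$, with accuracy $\varepsilon$ and period $T$, if for each $j$ it stays within $\varepsilon$ of the segment $[0,x_0]\,\omega_j$ for $jT\le t<(j+1)T$, and is within $\varepsilon$ of $x_0\omega_j$ at the last of these times. As $x_0>\pi_\infty$, each visit reaches, for small $\varepsilon$, a larger overlap than the stationary retrieval state.

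\begin{theorem}\label{words}
Let $\Phi<0$ and $\rho<1$. If $\rho>\rho_*$, then (H) holds for all large $\beta$. Whenever (H) holds, for every $M$ and every small $\varepsilon>0$ there is a period $T$ with the following properties.

(a) For all $p$ in a neighborhood of $p_0$, every infinite sequence in $\Omega$ is followed by an orbit of $F_p$. These orbits can be chosen to start in a compact set on which $F_p^T$ is expanding and conjugate to the full shift on $2M$ symbols.

(b) Let $N\ge N_0$ and $|p-p_0|\le1/\log N$, and start the network in a uniformly random state. Put $\Lambda=r+\rho\beta$ and $J=\lceil\log N/(2\log\Lambda)\rceil$. For every $l\ge1$ and every word of length $l$ in $\Omega$, the network follows that word from time $J$ on with probability at least $e^{-Cl}$. Neither $C$ nor $N_0$ depends on $l$ or on the word, and $C$ does not depend on $N$.
\end{theorem}

In particular, the topological entropy is at least $T^{-1}\log2M$, and all $M$ Lyapunov exponents are positive on the set in (a). Part (a) allows weakly correlated patterns. The hypothesis on $p$ in (b) holds with probability tending to one for independent unbiased patterns.

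\begin{proof}
If $\rho>\rho_*$, any $x$ slightly larger than $R$ satisfies $rx<\rho$ and $x<rR+\rho$. As $\beta\to\infty$ we have $f(x)\to rx-\rho<0$ and $\liminf v\ge rR+\rho$, which gives (H).

\emph{A loop through each pattern.} Assume (H). The derivative
\[
f'(x)=r-\rho\beta(3\kappa x^2-1)\sech^2[\beta x(1-\kappa x^2)]
\]
is positive on $[0,R/\sqrt3]$ and strictly decreasing on $[R/\sqrt3,R]$. So $f'>0$ on $[0,x_c)$, where $x_c\le R$ is the point with $f(x_c)=v$. Next, $f(x)>x$ for $0<x<1$ is equivalent to $\beta(1-\kappa x^2)>\artanh(x)/x$. The left side decreases and the right side increases. The inequality holds at $x_c$ because $v>R$, and hence on all of $(0,x_c]$. It follows that $\beta>1$, and that $x_0$ has successive preimages $x_{-1}>x_{-2}>\cdots$ in $(0,x_c)$ which tend to $0$.

The Jacobian of $F_{p_0}$ at $x\omega$ is diagonal. Its eigenvalue along $\omega$ is $f'(x)$, and the other $M-1$ eigenvalues equal $r+\rho B\sech^2(Bx)$. All are positive at $x_{-j}$ for $j\ge1$. At $x_0$, put $z=|B|x_0>0$. Then $f(x_0)=0$ reads $rx_0=\rho\tanh z$, so the transverse eigenvalue is
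\[
\frac{\rho}{x_0}\,(\tanh z-z\sech^2z)>0 .
\]
For the remaining eigenvalue, define $Q(x^2)=\artanh(rx/\rho)/x$ for $x<\rho/r$. It is a power series with positive coefficients, so $W(s)=\beta(\kappa s-1)-Q(s)$ is concave. Moreover,
\[
f(x)=\rho\tanh[xQ(x^2)]-\rho\tanh[xQ(x^2)+xW(x^2)].
\]
The function $W$ is negative at $R^2$ and, by (H), positive somewhere. Its first zero $x_0^2$ is therefore simple, and $f'(x_0)<0$. So the Jacobian is invertible along each of the $2M$ orbits $(x_{-j}\omega)_{j\ge0}$. These orbits leave the origin, where $DF_{p_0}=\Lambda I$ with $\Lambda>1$, and land on it again.

\emph{Part (a).} We apply the inverse--branch argument of \cite{marotto} to all these loops at once. Note that $F_p(0)=0$. Choose a closed ball $D$ about $0$, of radius less than $\varepsilon$, on which $F_p$ has a contracting inverse branch $G:D\to D$ fixing $0$, uniformly for $p$ near $p_0$. Choose $m$ with $x_{-m}\omega$ in the interior of $D$. By the inverse function theorem, after shrinking the neighborhood of $p_0$, the map $F_p^{m+1}$ has uniformly Lipschitz inverse branches $H_\omega:D'\to D$ on a smaller ball $D'$ about $0$. They can be taken such that $F_p^i(H_\omega D')$ lies within $\varepsilon$ of $x_{i-m}\omega$ for $0\le i\le m$.

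For large $h$, the $2M$ maps $\Gamma_\omega=G^h\circ H_\omega$ are contractions of $D'$ into itself. They are inverse branches of $F_p^T$, with $T=h+m+1$. Their images are disjoint, because $F_p^{T-1}$ sends them near the distinct points $x_0\omega$. Hence $\bigcap_j\Gamma_{\omega_0}\circ\cdots\circ\Gamma_{\omega_j}(D')$ is a single point. Its orbit follows $\omega_0,\omega_1,\dots$, and these points form the required set.

\emph{Part (b).} Use (a) with accuracy $\varepsilon/2$, and let $z\in D'$ follow the given word. Let $z_t$ be the orbit with $z_t=G^{J-t}(z)$ for $0\le t\le J$. Put $d_t=|\pi_t-z_t|$. We must bound below the probability that $d_t<\varepsilon/2$ for $J\le t\le J+lT$. On bounded sets,
\begin{equation}
\|DF_p(\pi)-\Lambda I\|\le C(|\pi|+1/\log N).\label{lin}
\end{equation}
Since $\sum_{t\le J}|z_t|\le C$ and $J=O(\log N)$, this gives $|z_t|\le C\Lambda^{t-J}$ for $t\le J$. In particular $|z_0|\le CN^{-1/2}$, so $d_0\le N^{-1/2}$ with probability at least $c$ by the central limit theorem. By Lemma \ref{noise}(ii), each further step preserves $d_t\le N^{-1/2}$ with conditional probability at least $c$.

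Let $t_0=Al$, where $A$ is a large integer. If $t_0\ge J$, we preserve this bound up to time $J+lT\le(A+T)l$, and the proof is complete. Otherwise we preserve it only up to time $t_0$, which has probability at least $c^{t_0+1}$. By Lemma \ref{noise}(i) and a union bound, with conditional probability at least $1/2$ the later errors $e_t=\pi_{t+1}-F_p(\pi_t)$ satisfy
\[
|e_t|\le C(t-t_0+1)N^{-1/2}\qquad\text{for all }t\ge t_0 .
\]
By (\ref{lin}),
\[
d_{t+1}\le\big[\Lambda+C(|z_t|+d_t+1/\log N)\big]d_t+|e_t| .
\]
As long as $t\le J$ and $d_t\le\Lambda^{t-J}$, the corrections to $\Lambda$ have a bounded sum. Using $N^{-1/2}\le\Lambda^{1-J}$, we obtain
\[
d_t\le CN^{-1/2}\Lambda^{t-t_0}\le C\Lambda^{-t_0}\Lambda^{t-J}.
\]
For large $A$ this closes the induction, and $d_J\le C\Lambda^{-t_0}$. In the remaining $lT$ steps we have $|e_t|\le C(J-t_0+lT+1)\Lambda^{-J}\le Cl\Lambda^{-t_0}$. Since $F_p$ is Lipschitz, $d_t\le C^l\Lambda^{-Al}$ throughout, which is below $\varepsilon/2$ for large $A$. The total probability is at least $c^{Al+1}/2\ge e^{-Cl}$.
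\end{proof}

Theorems \ref{confine} and \ref{words} establish the threshold (\ref{star}). They leave open whether itinerancy can be typical rather than merely possible. We now show that it can.

Call a set of patterns \emph{modular} if the neurons split into $K\ge2$ blocks such that $\xi_i^\mu=\epsilon_i\zeta_j^\mu$ for $i$ in block $j$, where the $\epsilon_i$ and $\zeta^\mu_j$ are signs and $\sum_\mu\zeta_j^\mu\zeta_{j'}^\mu=M\delta_{jj'}$. Any two patterns that are neither equal nor opposite are modular, the blocks being the sites where they agree and those where they disagree. A Hadamard matrix on equal blocks gives a modular set of $M=K$ orthogonal patterns.

Let block $j$ contain $g_jN/M+O(1)$ neurons, with $g_j>0$ fixed, and let $m_j$ be the average of $\epsilon_i\sigma_i$ over it. Then $\pi^\mu=M^{-1}\sum_jg_j\zeta_j^\mu m_j$, and the mean--field dynamics becomes
\begin{equation}
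m_j\mapsto rm_j+\rho\tanh(\beta\theta g_jm_j),\qquad\theta=1-\|m\|^2/\hat R^2,\label{blocks}
\end{equation}
where $\|m\|^2=\sum_jg_j^2m_j^2/\sum_jg_j^2$ and $\hat R^2=M/(\kappa\sum_jg_j^2)$. For $M=2$ this is the two--pattern system of \cite{source}, written in the sum and difference of the overlaps.

For $k\ge2$, let $r_k\in(1/2,2/3)$ solve $r+r^2+\dots+r^k=1$, so that $2r_k-1=r_k^{k+1}$. Choose $\Phi$ in the nonempty interval where
\begin{equation}
1-r_k^{k-1}+r_k^{2k}<\hat R<1-r_k^k .\label{phiwin}
\end{equation}
For a fixed $u\in[0,1/\max_jg_j)$, let $r=1-\rho$ be the solution near $r_k$ of
\begin{equation}
2r-1-r^{k+1}=u\,(1-r^{k+1})\frac{\log\beta}{2\beta}.\label{rhowin}
\end{equation}
The root $r_k$ of the left side is simple, so varying $u$ sweeps a window of $\rho$ of width of order $\log\beta/\beta$. For example, with two orthogonal patterns and $k=3$, the window lies near $\rho=0.456$ and (\ref{phiwin}) holds for $-0.87\le\Phi\le-0.43$.

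\begin{theorem}\label{typical}
Assume (\ref{phiwin}) and (\ref{rhowin}), and draw $m(0)$ from any fixed probability density on $[-1,1]^K$. Consider either the map (\ref{blocks}), or the network with $N\ge\beta^3$ started within $O(1/N)$ of $m(0)$. The following hold as $\beta\to\infty$.

(a) For each $S$, with probability tending to one, there is a residue class modulo $k+1$ such that $m(t)=(1-r_k^k)\,s(t)+o(1)$, with $s(t)\in\{\pm1\}^K$, at all its times between $\sqrt{\log\beta}$ and $S\log\beta$.

(b) Let $\Delta^j_i$ be the time between the $i$th and $(i+1)$th sign changes of $s_j$ along this class. The variables $\Delta^j_i/\log\beta$, for $1\le j\le K$ and $i\ge2$, converge in finite--dimensional distributions to
\begin{equation}
(1-ug_j)\,\frac{1-r_k^{(k+1)U^j_i}}{|\log r_k|},\label{law}
\end{equation}
where the $U_i^j$ are independent and uniform on $[0,1]$.

(c) The probability that $s(t)$ takes all $2^K$ values before time $S\log\beta$ has lower limit at least $1-Ce^{-cS}$. On this event every pattern and every antipattern is retrieved, with overlap $1-r_k^k+o(1)$.
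\end{theorem}

\begin{proof}
Put $a=r^{k+1}$, $L=\frac12\log\beta$ and $y_j=\beta g_jm_j$. By Lemma \ref{noise}(i), with probability tending to one, the network obeys (\ref{blocks}) during $S\log\beta$ steps with errors $O(\beta^{-5/4})$ per step. We allow such errors below, which treats both cases together.

\emph{The initial steps.} The limit of (\ref{blocks}) is the map
\[
m_j\mapsto rm_j+\rho\,\sgn\theta\,\sgn m_j,\qquad r=r_k,\quad\rho=r(1-r^k).
\]
It is piecewise affine with slope $r$. It therefore preserves absolute continuity, and almost no orbit meets its discontinuities. The new moduli are $|r|m_j|\pm\rho|$ with a common sign, so $\max_j|m_j|-\min_j|m_j|\le r^t$ at time $t$. After $k$ consecutive steps with $\theta>0$, all $|m_j|\ge1-r^k>\hat R$. Hence one of any $k+1$ consecutive steps has $\theta<0$. Once $r^t<\hat R-(1-r^{k-1})$, all the moduli entering such a step lie in $(1-r^{k-1},1]$. They are sent to $r\,\big||m_j|-(1-r^k)\big|\le r^{k+1}$, because $\rho<r$.

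Thus there is a uniformly bounded time $\tau$ at which the limiting orbit is at a point $m^*$ with $0<|m_j^*|\le r_k^{k+1}$, and $m^*$ has a density. Outside an event of arbitrarily small probability, this orbit keeps a fixed distance from the discontinuities up to time $\tau$. The true orbit then satisfies $m(\tau)=m^*+O(L/\beta)$.

\emph{One cycle.} Suppose that all $|m_j|\le a+o(1)$ and all $|y_j|\ge aL$. Then $\theta\ge c$, and the next step gives moduli $r|m_j|+\rho(1-\chi_j)$, where $\chi_j=2/(e^{2\theta|y_j|}+1)=o(1)$. After $i\le k$ steps the signs are unchanged and the moduli are
\begin{equation}
1-r^i+r^i|m_j|+o(1).\label{climb}
\end{equation}
Indeed, by (\ref{phiwin}) these values are below $\hat R$ for $i<k$ and above it for $i=k$, with a fixed margin. So the hyperbolic tangents are saturated up to $O(e^{-c\beta})$, with $\theta>0$ in steps $2,\dots,k$ and $\theta<0$ in step $k+1$. Summing the $k+1$ steps and using (\ref{rhowin}) gives the return map
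\begin{equation}
y_j\mapsto ay_j+\sgn y_j\Big[(1-a)ug_jL-\frac{b_j\beta}{e^{2\theta|y_j|}+1}\Big]+O(\beta^{-1/4}),\label{return}
\end{equation}
with $b_j=2\rho r^kg_j$.

From time $\tau$ on, all $|m_j|$ remain comparable and shrink by the factor $a+o(1)$ per cycle until $\|m\|\le\beta^{-a/2}$. During this stage $|y_j|\ge c\beta^{1-a/2}$, so the term containing $b_j$ is negligible. Afterwards, as long as all $|y_j|\ge aL$, that term changes $m_j$ by $O(\beta^{-a\theta})$. So $\|m\|\le\beta^{-a/2}$ persists, and $\theta=1-O(\beta^{-a})$. The blocks therefore decouple up to errors that are negative powers of $\beta$.

\emph{The sign changes.} Fix a block and drop its index. Starting from $A_0=\beta g|m^*|$, define integers $n_i$ and phases $\phi_i\in[0,1)$ by
\begin{equation}
\begin{gathered}
a^{n_i}A_i=(1-ug)L\,a^{\phi_i},\\
\eta_i=ug+(1-ug)a^{\phi_i},\qquad A_{i+1}=b\beta^{1-\eta_i}.
\end{gathered}\label{ideal}
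\end{equation}
Fix $n$ and $\varepsilon>0$, and suppose that $\phi_i\in[\varepsilon,1-\varepsilon]$ for all $i\le n$ and all blocks. Then $a+c\le\eta_i\le1-c$. We claim that, until some block makes its $n$th sign change, successive changes in each block are separated by exactly $n_i+1$ cycles, where $i=0$ refers to the interval that starts at $\tau$.

Assume inductively that $|y|-ugL=A_i(1+O(\beta^{-c}))$ at the start of the $i$th interval. While $|y|\ge(1+c)L$, the term containing $b$ in (\ref{return}) is $O(\beta^{-c})$. Each cycle then keeps the sign and multiplies $|y|-ugL$ by $a$, up to an additive error $O(\beta^{-c})$. This applies to $n_i$ cycles, since $ug+(1-ug)a^{\phi_i-1}\ge1+c$. It leaves $|y|=\eta_iL+O(L\beta^{-c})$. In the next cycle the term containing $b$ equals $b\beta^{1-\eta_i}(1+O(L\beta^{-c}))$, and all the others are $O(L)$. So the sign changes, and the inductive assumption holds for $i+1$ with a smaller $c$. The bound $|y|\ge aL$ is maintained throughout, which proves the claim.

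By (\ref{ideal}), the first change occurs at time $\log\beta/|\log r|+O(\log L)$, and for $i\ge1$
\begin{equation}
\frac{(k+1)(n_i+1)}{\log\beta}=(1-ug)\frac{1-a^{\phi_{i-1}}}{|\log r|}+o(1).\label{gaps}
\end{equation}

\emph{The phases.} Equation (\ref{ideal}) gives $\phi_{i+1}=\Theta(\phi_i)$, where
\begin{equation}
\Theta(\phi)=\frac{(1-ug)\log\beta}{|\log a|}\,a^{\phi}+\text{const}\pmod 1.\label{circle}
\end{equation}
We use the classical method of arbitrary functions \cite{hopf}. The interval $[0,1)$ splits into pieces of length $O(1/L)$. All but two are mapped bijectively onto the circle, and $\log|\Theta'|$ varies by $O(1/L)$ on each. If $\phi$ is uniform on one of these full pieces, $\Theta(\phi)$ has density $1+O(1/L)$. Let $I(\phi)$ be the piece containing $\phi$. By iteration, for uniform $\phi_0$ the vector $(I(\phi_0),\dots,I(\phi_{n-1}),\phi_n)$ is within $O(n/L)$, in total variation, of the same vector built from independent uniform variables.

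The actual initial phases are $\log|m_j^*|/\log a$ plus deterministic shifts, modulo 1. It suffices to consider subsequences along which these shifts converge. Given the signs of $m^*$, the joint density of the initial phases then converges in $L^1$. It may thus be replaced, with vanishing error, by its averages over products of pieces. Hence the $\phi_i^j$ with $i\ge1$ become independent and uniform, and independent of the initial signs and phases. The initial phases have an absolutely continuous limit.

Given $S$, choose $n$ so large that, with probability close to one, the first $n$ intervals defined by (\ref{ideal}) last beyond $S\log\beta$ in every block. Then choose $\varepsilon$ so small that the condition on the phases also has probability close to one. Now (\ref{climb}) with $i=k$ gives (a). Since the intervals are $O(\log\beta)$ and $S$ is arbitrary, (\ref{gaps}) gives (b).

\emph{Part (c).} In the limit, with time in units of $\log\beta$, the blocks change sign according to independent renewal processes after bounded initial delays. The gaps (\ref{law}) of block $j$ have a density that is bounded below on its support $(0,D_j)$. Let $D=\max_jD_j$, and condition on the past at a time $t$ after the delays. Block $j$ next changes sign at some $t'\le t+D$.

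Fix an integer $q>2D/\min_jD_j+1$. The sum of $q$ gaps, and also that of $q+1$ gaps, has a density bounded below on $[3D/4,2D]$. So, for either number of gaps, the following has probability at least $c$: those gaps after $t'$ end in $(t+2D-D_j/4,\,t+2D)$, and the next gap exceeds $D_j/2$. Choosing the parity in each block, any prescribed sign vector is held on $[t+2D,\,t+2D+\min_jD_j/4]$ with conditional probability at least $c^K$. Repeating this in successive windows of length $3D$ gives the bound $1-Ce^{-cS}$, uniformly over subsequences. Holding a value on an interval of positive length is stable under small changes of the switching times, so the bound passes to the lower limit. Finally, $s=\pm(\zeta_j^\mu)_j$ gives $\pi^\mu=\pm(1-r_k^k)+o(1)$.
\end{proof}

\section{Discussion}

The threshold has a simple interpretation. When the overlap passes $R$, the synapses change sign and the updated neurons turn against the pattern. They contribute $-\rho$ to the overlap, while the silent neurons contribute $rR$. The pattern can be erased only if $\rho\ge rR$, which is (\ref{star}). The silent neurons also preserve the small overlaps with the other patterns, which are then amplified. At $\rho=1$ there are no silent neurons, and the mean--field dynamics of uncorrelated patterns never reverses their ranking.

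These results can be compared with the published simulations. For $\beta=20$, $\Phi=-0.4$ and $\rho=1/2$, direct evaluation gives $f(0.78)>0.88$ and $f(0.88)<0$. Both inequalities persist as $\rho$ grows, so (H) holds for all $\rho\in[1/2,1)$. This includes the two irregular runs, at $\rho=0.50$ and $0.92$, in Figure 2 of \cite{source}. For $\Phi=-0.8$ and $N=1600$, \cite{roaming} found an onset near $0.37$ that moves upwards with $N$, and (\ref{star}) gives $0.427$.

Theorem \ref{typical} shows that the irregularity needs neither finite--size noise nor correlations between the patterns. It is generated by the deterministic map (\ref{circle}), whose slope is of order $\log\beta$. The law (\ref{law}) also makes precise the observation in \cite{source} that $\rho$ controls the permanence times, since these scale linearly with the position $u$ in the window.

Several questions remain open. At fixed $\beta$ we have shown that (H) is sufficient for itinerancy, but not that it is necessary. The set in Theorem \ref{words}(a) is a repeller and may coexist with stable cycles. Typical itinerancy is proved only for modular patterns in the stated windows, and for a number of switches that grows without bound as $\beta\to\infty$, rather than for infinite time at fixed $\beta$. For $K>2$ the trajectory may also pass through states that are not stored patterns. It would be interesting to extend this last result to three or more independent random patterns, and to a number of patterns proportional to $N$.

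\end{document}
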